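# Streamlining in Deep Inference via Boundary Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guglielmi and Gundersen proved that every derivation in the deep-inference system $\mathsf{SKS}$ can be hyper-streamlined by an algorithm controlled by its atomic flow. Cut elimination is a special case. We give a short, self-contained proof by induction on the number of atom occurrences in the premiss and conclusion. It needs no analysis of cycles, and it never moves a contraction. The same induction produces an interpolant, preserves the connections between the atoms of premiss and conclusion, and bounds the size of the output in terms of these two formulae alone.

## 1. Introduction

A derivation makes a detour when it creates an atom only to destroy it later. This happens to $\bar a$ in

$$a\;\to\;a\wedge(\bar a\vee a)\;\to\;(a\wedge\bar a)\vee a\;\to\;a ,$$

where the first step is an axiom and the last is a cut. A derivation without detours is called *streamlined*. Guglielmi and Gundersen [GG08] showed that every $\mathsf{SKS}$ derivation can be streamlined, and even brought into a more restrictive, *hyper-streamlined* form, without changing its premiss or conclusion. Their algorithm takes all its decisions by inspecting the *atomic flow*, the graph that records what happens to atom occurrences and ignores the connectives. We prove the theorem with both features, the strongest normal form and the control by flows, using a different algorithm.

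The proof in [GG08] rewrites the interior of the flow. It uses ten local rules, three of which can run forever around cycles. It therefore has to prepare the cycles, break them, prove termination in their absence, and remove the remaining detours in a suitable order. The path breaker of Guglielmi, Gundersen and Straßburger [GGS10] (see also [Gun09]) is a much simpler way of disconnecting axioms from cuts, but the local rules and their termination are still needed to reach a hyper-streamlined form. Cycles can also be removed separately from cuts [AGR17].

Other arguments are driven by the connectives and are not reductions of flows. Brünnler [Brü06] factorises derivations into an up part followed by a down part, by way of the sequent calculus. Straßburger [Str26] obtains such factorisations from cut elimination and a generalised splitting lemma. If only existence is wanted, one can also discard the derivation and argue by completeness, through disjunctive and conjunctive normal forms.

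We work on the boundary of the flow. Call two atom occurrences of the premiss or conclusion *linked* if the flow leads from one to the other. If there is no link, a truth assignment read off the flow shows that all the atoms can be weakened away. If there is a link, we make two copies of the derivation and replace one end of the link by a unit in each. Both copies have a smaller boundary, so we can normalise them and then join the results. The outcome is factorised in Brünnler's sense, and it becomes hyper-streamlined once redundant weakenings are erased.

Several ingredients have a history. Links are those of Andrews's matings [And81] and of the proof nets of Lamarche and Straßburger [LS05]. Our base case is an instance of the correctness of such nets (compare [Str11]), and we prove it by the propagation argument familiar from 2-satisfiability [EIS76]. Sequent proofs are rebuilt from links in [LS05, Mas23]. Branching on a link goes back, in automated deduction, to Prawitz [Pra70] (see also [MR93]). Placing two altered copies of a derivation between a cocontraction and a contraction comes from [GG08], which builds on an idea of Tiu used in [Brü03]. What we believe to be new is the recursion on the boundary, which makes these ingredients into a reduction of flows whose termination is immediate.

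Sections 2 and 3 contain definitions and routine facts. The two ideas of the proof are in Lemma 4.1 and Theorem 4.4.

## 2. Background on Deep Inference

We use the system of [BT01] as presented in [GG08], writing inferences from left to right.

**Definition 2.1.** *Formulae* are built by $\vee$ and $\wedge$ from the *units* $\mathsf f,\mathsf t$ and from *atoms*, which come in pairs of distinct duals $a,\bar a$. A *context* $\xi\{\ \}$ is a formula with one hole. System $\mathsf{SKS}$ has six *structural* rules:

| *down rules* | | *up rules* | |
|---|---|---|---|
| interaction | $\mathsf{ai}{\downarrow}\colon\ \mathsf t\to a\vee\bar a$ | cut | $\mathsf{ai}{\uparrow}\colon\ a\wedge\bar a\to\mathsf f$ |
| weakening | $\mathsf{aw}{\downarrow}\colon\ \mathsf f\to a$ | coweakening | $\mathsf{aw}{\uparrow}\colon\ a\to\mathsf t$ |
| contraction | $\mathsf{ac}{\downarrow}\colon\ a\vee a\to a$ | cocontraction | $\mathsf{ac}{\uparrow}\colon\ a\to a\wedge a$ |

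Its *logical* rules are switch and medial,

$$\mathsf s\colon\ \alpha\wedge(\beta\vee\gamma)\to(\alpha\wedge\beta)\vee\gamma,\qquad
\mathsf m\colon\ (\alpha\wedge\beta)\vee(\gamma\wedge\delta)\to(\alpha\vee\gamma)\wedge(\beta\vee\delta),$$

and the rule $=$, which we often leave implicit. It applies, in either direction, associativity or commutativity of a connective, or one of

$$\alpha\vee\mathsf f=\alpha,\qquad\alpha\wedge\mathsf t=\alpha,\qquad\mathsf t\vee\mathsf t=\mathsf t,\qquad\mathsf f\wedge\mathsf f=\mathsf f .$$

A *derivation* $\Phi\colon\alpha\to\beta$ is a finite chain of steps from the *premiss* $\alpha$ to the *conclusion* $\beta$, each applying a rule inside a context. It is a *proof* if $\alpha$ is $\mathsf t$. System $\mathsf{KS}$ consists of the down rules and the logical rules. The *size* of a formula or derivation is its number of atom and unit occurrences.

The following constructions are standard.

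**Proposition 2.2.** *The following derivations can be built with linearly many steps.*

1. *$\xi\{a\}\to\xi\{\mathsf f\}\vee a$ and $a\wedge\xi\{\mathsf t\}\to\xi\{a\}$, by logical rules.*
2. *$\alpha\to\alpha\wedge\alpha$, by logical rules and one cocontraction for each atom occurrence of $\alpha$, sending it to its two copies. Dually, $\alpha\vee\alpha\to\alpha$, with contractions.*
3. *$\gamma\to\delta$, by logical rules, whenever $\gamma$ and $\delta$ contain no atoms and $\gamma$ implies $\delta$.*

*Proof.* For (1), use induction on the context. The only steps needed besides $=$ are the switches

$$\delta\wedge(\xi\{\mathsf f\}\vee a)\to(\delta\wedge\xi\{\mathsf f\})\vee a,\qquad a\wedge(\xi\{\mathsf t\}\vee\delta)\to(a\wedge\xi\{\mathsf t\})\vee\delta .$$

For (2), use induction on $\alpha$. The only steps needed besides $=$ and the atomic rules are the medials

$$(\gamma\wedge\gamma)\vee(\delta\wedge\delta)\to(\gamma\vee\delta)\wedge(\gamma\vee\delta),\qquad(\gamma\wedge\delta)\vee(\gamma\wedge\delta)\to(\gamma\vee\gamma)\wedge(\delta\vee\delta).$$

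For (3), the equations reduce a formula without atoms to its truth value, and $\mathsf f=\mathsf f\wedge(\mathsf f\vee\mathsf t)\to(\mathsf f\wedge\mathsf f)\vee\mathsf t=\mathsf t$. ∎

## 3. Atomic Flows

We recall flows and the normal forms of [GG08], and we define links.

### 3.1. Flows, Paths and Links

As usual, we picture a flow vertically, with the premiss at the top.

**Definition 3.1.** The (*atomic*) *flow* of $\Phi\colon\alpha\to\beta$ is the following graph. It has a *vertex* for each structural step, labelled by the name of the rule. It also has an *upper port* for each atom occurrence of $\alpha$ and a *lower port* for each atom occurrence of $\beta$. Its *edges* trace atom occurrences. An edge starts at an upper port or at the step producing an occurrence, follows that occurrence through contexts and logical steps, and ends at the step consuming it or at a lower port.

A *polarity assignment* gives each edge a sign, so that the three edges of a contraction or cocontraction agree and the two edges of an interaction or cut disagree.

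Ports are just names for the loose ends of the flows in [GG08]. Each edge carries one atom in $\Phi$, but that atom is not part of the flow. A polarity assignment always exists: call one atom of each dual pair positive and the other negative.

**Definition 3.2.** A *path* is a walk that only descends. An *$\mathsf{ai}$-path* is a walk that keeps its vertical direction through contractions and cocontractions, and reverses it at interactions and cuts, by passing from one of their edges to the other. It cannot continue past a weakening, a coweakening or a port. A *link* is an unordered pair of ports joined by an $\mathsf{ai}$-path.

**Remark 3.3.** Along an $\mathsf{ai}$-path, the atom is dualised exactly when the direction is reversed. So linked ports carry the same atom if one is upper and the other lower, and they carry dual atoms otherwise. In particular, the two ports of a link are distinct.

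### 3.2. Streamlined Derivations

An edge has *type* $(\rho,\sigma)$ if it descends from a vertex labelled $\rho$ to one labelled $\sigma$.

**Definition 3.4.** A derivation is *streamlined* if no path in its flow leads from an interaction or weakening to a cut or coweakening. It is *super-streamlined* if, in addition, no edge has one of the types

$$(\mathsf{aw}{\downarrow},\mathsf{ac}{\downarrow}),\quad(\mathsf{ac}{\uparrow},\mathsf{aw}{\uparrow}),$$

$$(\mathsf{aw}{\downarrow},\mathsf{ai}{\uparrow}),\quad(\mathsf{ai}{\downarrow},\mathsf{aw}{\uparrow}),\quad(\mathsf{aw}{\downarrow},\mathsf{aw}{\uparrow}),\quad(\mathsf{aw}{\downarrow},\mathsf{ac}{\uparrow}),\quad(\mathsf{ac}{\downarrow},\mathsf{aw}{\uparrow}).$$

It is *hyper-streamlined* if it is super-streamlined and no edge has one of the types

$$(\mathsf{ac}{\downarrow},\mathsf{ai}{\uparrow}),\quad(\mathsf{ai}{\downarrow},\mathsf{ac}{\uparrow}),\quad(\mathsf{ac}{\downarrow},\mathsf{ac}{\uparrow}).$$

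These ten types are the left-hand sides of the rewriting systems $\mathsf w$ and $\mathsf c$ of [GG08].

**Definition 3.5.** A derivation is *factorised* if it has the form $\alpha\to\gamma\to\beta$, where the *first half* $\alpha\to\gamma$ uses no down rule and the *second half* $\gamma\to\beta$ uses no up rule.

**Lemma 3.6.** *A factorised derivation can be made hyper-streamlined, keeping it factorised and keeping its premiss and conclusion. The new flow is computed from the old flow alone.*

*Proof.* In a factorised derivation, no path leads from a down rule to an up rule. So the derivation is streamlined, and only the first two of the ten types can occur.

Given an edge of type $(\mathsf{aw}{\downarrow},\mathsf{ac}{\downarrow})$, replace every atom occurrence on it by $\mathsf f$. The weakening becomes a repetition, which we drop, and the contraction becomes $\mathsf f\vee a=a$. The steps in between remain valid, because the occurrence lies in their context or inside a schematic formula of a logical rule. For an edge of type $(\mathsf{ac}{\uparrow},\mathsf{aw}{\uparrow})$, do the same with $\mathsf t$ and $a=a\wedge\mathsf t$.

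In the flow, either operation erases the edge with its two vertices and merges the other two edges of the (co)contraction. The remaining steps keep their order. Repeat until no such edge is left; this ends because each operation removes two vertices. ∎

## 4. The Streamlining Algorithm

It remains to factorise a derivation under the control of its flow. We treat flows without links first, and then reduce every flow to that case.

### 4.1. Flows without Links

Write $\alpha^{\mathsf t}$ and $\alpha^{\mathsf f}$ for the results of replacing every atom occurrence of $\alpha$ by $\mathsf t$ and by $\mathsf f$, respectively.

**Lemma 4.1.** *If the flow of $\Phi\colon\alpha\to\beta$ has no links, then $\alpha^{\mathsf t}$ implies $\beta^{\mathsf f}$.*

*Proof.* Fix a polarity assignment. Direct the positive edges downwards and the negative edges upwards, so that every directed walk is an $\mathsf{ai}$-path. Call an edge *reached* if it lies on a directed walk that begins at a port. Declare an edge *true* if it is positive and reached, or negative and not reached, and *false* otherwise.

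An edge directed out of a port is reached. An edge directed into a port is not, since there are no links. Hence the edges at upper ports are true and those at lower ports are false.

At any vertex, if an incoming edge is reached, then so is every outgoing edge. This has three consequences.

- At a contraction or cocontraction, if some upper edge is true, then every lower edge is true. (For negative edges, take the contrapositive.)
- At an interaction, the negative edge is incoming. If it is false, then the positive edge is true.
- At a cut, the positive edge is incoming. If it is true, then the negative edge is false.

Now replace each atom occurrence in $\Phi$ by the truth value of its edge. The four rules just considered preserve truth. So do weakening, coweakening and the logical rules, whatever the values. Since contexts are monotone, the first formula, which is $\alpha^{\mathsf t}$, implies the last, which is $\beta^{\mathsf f}$. ∎

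### 4.2. Branching on a Link

**Definition 4.2.** Let $\Phi\colon\alpha\to\beta$ have flow $A$, and let $p$ be a port.

- If $p$ is upper, let $\alpha_p$ be $\alpha$ with $\mathsf f$ in place of the occurrence $p$. Prefixing a weakening to $\Phi$ gives $\Phi_p\colon\alpha_p\to\beta$.
- If $p$ is lower, let $\beta_p$ be $\beta$ with $\mathsf t$ in place of the occurrence $p$. Appending a coweakening to $\Phi$ gives $\Phi_p\colon\alpha\to\beta_p$.

The flow $A_p$ of $\Phi_p$ is $A$ with the port $p$ turned into a weakening or coweakening vertex. It has one port fewer than $A$.

**Definition 4.3.** We define $A^*$, which has the same ports as $A$, by recursion on the number of ports.

If $A$ has no links, then $A^*$ consists of a coweakening below each upper port and a weakening above each lower port.

Otherwise, choose a link $\{p,q\}$, say the least in a fixed numbering of the ports, and proceed as follows.

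1. Place $(A_p)^*$ and $(A_q)^*$ side by side.
2. Put a cocontraction below each upper port of $A$ and a contraction above each lower port of $A$. Attach its two branches to the corresponding ports of $(A_p)^*$ and $(A_q)^*$, where these exist.
3. Exactly two branches are left over, one at $p$ and one at $q$. Join them by a cut if both ports are upper, by an interaction if both are lower, and into a single edge otherwise.

**Theorem 4.4.** *For every derivation $\Phi\colon\alpha\to\beta$ with flow $A$, we can build a factorised derivation $\Phi^*\colon\alpha\to\beta$ with flow $A^*$.*

*Proof.* We use induction on the number of ports. Arrows marked (1), (2) and (3) stand for the derivations of Proposition 2.2.

If $A$ has no links, Lemma 4.1 allows us to take

$$\alpha\xrightarrow{\mathsf{aw}\uparrow}\alpha^{\mathsf t}\xrightarrow{(3)}\beta^{\mathsf f}\xrightarrow{\mathsf{aw}\downarrow}\beta ,$$

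with one coweakening or weakening for each port.

Otherwise, let $\{p,q\}$ be the chosen link and let $a$ be the atom at $p$. Remark 3.3 determines the atom at $q$. By induction, we have factorised derivations $(\Phi_p)^*$ and $(\Phi_q)^*$ with flows $(A_p)^*$ and $(A_q)^*$. Write $\Longrightarrow$ for running these two derivations on disjoint subformulae, with both first halves before both second halves. Up to exchanging $p$ and $q$, there are three cases.

*Both ports are upper:*

$$\alpha\xrightarrow{(2)}\alpha\wedge\alpha\xrightarrow{(1)}(\alpha_p\vee a)\wedge(\alpha_q\vee\bar a)\xrightarrow{\mathsf s,\mathsf s}\alpha_p\vee\alpha_q\vee(a\wedge\bar a)\xrightarrow{\mathsf{ai}\uparrow}\alpha_p\vee\alpha_q\Longrightarrow\beta\vee\beta\xrightarrow{(2)}\beta .$$

*Port $p$ is upper and port $q$ is lower:*

$$\alpha\xrightarrow{(2)}\alpha\wedge\alpha\xrightarrow{(1)}(\alpha_p\vee a)\wedge\alpha\xrightarrow{\mathsf s}\alpha_p\vee(a\wedge\alpha)\Longrightarrow\beta\vee(a\wedge\beta_q)\xrightarrow{(1)}\beta\vee\beta\xrightarrow{(2)}\beta .$$

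*Both ports are lower:*

$$\alpha\xrightarrow{(2)}\alpha\wedge\alpha\Longrightarrow\beta_p\wedge\beta_q\xrightarrow{\mathsf{ai}\downarrow}\beta_p\wedge\beta_q\wedge(a\vee\bar a)\xrightarrow{\mathsf s,\mathsf s}(a\wedge\beta_p)\vee(\bar a\wedge\beta_q)\xrightarrow{(1)}\beta\vee\beta\xrightarrow{(2)}\beta .$$

In each case, there is no down rule before $\Longrightarrow$ and no up rule after it, so the derivation is factorised.

Its flow is $A^*$. The double arrow contributes the two subflows, and the arrows marked (2) contribute the cocontractions and contractions. The displayed occurrences of $a$ and $\bar a$ join the two leftover branches. All other steps are logical and contribute no vertex. ∎

### 4.3. The Main Theorem

Our algorithm computes $\Phi^*$ and then applies Lemma 3.6.

**Theorem 4.5 (Hyper-streamlining).** *For every flow $A$ there is a flow $B$, computed from $A$ alone, such that the algorithm turns every $\mathsf{SKS}$ derivation $\Phi\colon\alpha\to\beta$ with flow $A$ into a factorised, hyper-streamlined derivation $\Psi\colon\alpha\to\beta$ with flow $B$. In particular, $\Psi$ is super-streamlined and streamlined.*

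*Proof.* Combine Theorem 4.4 and Lemma 3.6. ∎

In the terminology of [GG08], the passage from $A$ to $B$ is a sound reduction of atomic flows.

**Corollary 4.6 (Cut elimination and interpolation).** *If $\Phi$ is a proof, then $\Psi$ is a $\mathsf{KS}$ proof. In general, every atom in the middle formula $\gamma$ of $\Psi$ occurs in both $\alpha$ and $\beta$.*

*Proof.* The first half of $\Psi$ introduces no new atom, and the second half loses none. If $\alpha$ is $\mathsf t$, the first half therefore contains no atoms, and so no up rule. ∎

**Example 4.7.** The detour in the introduction has two ports, which are linked. Here $(\Phi_p)^*$ is the weakening $\mathsf f\to a$ and $(\Phi_q)^*$ is the coweakening $a\to\mathsf t$, so $\Phi^*$ is

$$a\to a\wedge a\to\mathsf f\vee(a\wedge a)\to\mathsf f\vee(a\wedge\mathsf t)\to a\vee(a\wedge\mathsf t)\to a\vee a\to a .$$

Lemma 3.6 erases all four vertices and leaves a single edge.

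The worked example of streamlining in [GG08] goes from $\bar a$ to $(a\wedge\mathsf f)\vee\mathsf t$, and its flow contains a cycle. By Remark 3.3 it has no link. Our base case immediately returns one coweakening and one weakening, which is the final flow obtained there.

The next two properties are not needed for Theorem 4.5. The first shows what the output retains of the given derivation.

**Proposition 4.8.** *The flows of $\Phi$ and $\Psi$ have the same links.*

*Proof.* Lemma 3.6 only erases dead ends, so it suffices to compare $A$ with $A^*$, by induction. In the base case neither has a link.

Otherwise, an $\mathsf{ai}$-path between ports of $A^*$ either uses the new connection between $p$ and $q$, or enters one of the two subflows. Once it leaves that subflow, it can only run to a port. So the links of $A^*$ are $\{p,q\}$, those of $(A_p)^*$ and those of $(A_q)^*$. By induction, these are $\{p,q\}$, the links of $A$ avoiding $p$, and the links of $A$ avoiding $q$. Together they are all the links of $A$. ∎

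**Proposition 4.9.** *Suppose that $\alpha$ and $\beta$ have total size $N$ and together contain $n$ atom occurrences. Then $\Psi$ has size $O(4^nN^2)$, and it is computed in time polynomial in $2^n$ and the size of $\Phi$.*

*Proof.* The recursion has depth at most $n$, so it makes fewer than $2^{n+1}$ calls, all with the same $N$. Each call looks for a link by graph search and contributes $O(N)$ steps. Under $\Longrightarrow$, a formula consists of one formula from each of the two subcalls and at most one further atom. Elsewhere it has size $O(N)$. Hence $\Phi^*$ has $O(2^nN)$ formulae, each of size $O(2^nN)$. Lemma 3.6 takes polynomial time and does not increase the size. ∎

**Remark 4.10.** The proof is as independent of the logical rules as the original one. Lemma 4.1 only requires them to be valid linear schemes, meaning that they neither copy, create nor discard their schematic formulae. The rest only requires that they derive $\mathsf s$, $\mathsf m$ and $=$.

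## 5. Conclusions

Hyper-streamlining follows from one truth assignment and one induction on the boundary of a flow. Cycles need no treatment, because the only question we ask about the interior of a flow is which edges can be reached from a port. Contractions need not be moved, because each is created in its final position.

The three cases of Theorem 4.4 combine the middle formulae $\gamma_p$ and $\gamma_q$ of the two subderivations into $\gamma_p\vee\gamma_q$, $\gamma_p\vee(a\wedge\gamma_q)$ and $\gamma_p\wedge\gamma_q$. These are the clauses familiar from monotone interpolation for resolution [Pud97].

The algorithm rebuilds the logical steps of a derivation, and it can enlarge a derivation that is already normal. It does not compete in efficiency with quasipolynomial cut elimination [BGGP16], whose output may still contain cocontractions. Any link can be chosen at each stage, and it would be interesting to know how much a good choice can save.
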